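\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}

\title{The simple permutoassociahedron by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2017, Barali\'c, Ivanovi\'c and Petri\'c showed that an explicit
system of inequalities defines a simple polytope whose vertices are the
complete bracketings of permuted products, and they described all its
faces by nested sets. This paper gives a short proof of their theorem,
with the same inequalities and the same constants. The proof rests on
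one covering estimate, used twice, and on linear programming duality.
It has no induction, and no vertex is ever computed.

\vspace{1ex}

\noindent {\small {\it Keywords}: permutoassociahedron, nested sets,
simple polytopes, geometric realisation, linear programming}
\end{abstract}

\maketitle

\section{Introduction}

The complete bracketings of permuted products of $n+1$ letters are the
vertices of two different polytopes. One is the permutoassociahedron of
Kapranov, \cite{K93}, realised by Reiner and Ziegler, \cite{RZ94}. The
other is the simple permutoassociahedron, whose faces are described by a
simplicial complex $C$ of nested sets. Petri\'c, \cite{P14}, obtained it
by successive truncations. Barali\'c, Ivanovi\'c and Petri\'c,
\cite[Theorem~5.2]{BIP}, proved that an explicit intersection of
halfspaces, $\PA_n$, realises $C$. We prove this theorem anew.

Other realisations have appeared since. Ivanovi\'c, \cite{I19}, and
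Backman and Castillo, \cite{BC26}, use Minkowski sums. Mantovani, Padrol
and Pilaud, \cite{MPP25}, realise a large class of complexes, which
includes $C$, by sections of nestohedra. These are different
constructions, and for the particular inequalities of $\PA_n$ we know of
no proof other than the original one.

That proof has two long parts. The first is a case analysis of the pairs
of hyperplanes that may meet in $\PA_n$. The second builds a point by
induction from each maximal nested set and tests it, again by cases,
against all the inequalities. We replace the first part by two
applications of Lemma~\ref{cover}, which show that the inequalities tight
at any point form a nested set. The second part then becomes unnecessary.
Given a nested set, we minimise the sum of its linear forms over $\PA_n$.
Duality expresses this sum through the forms tight at the minimum, and
since nested expressions are unique, the given forms must be tight there.

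The ingredients have the following sources. The powers of three go back
to Stasheff and Shnider, \cite{S97}, and Lemma~\ref{cover} is a variant
of a lemma of Do\v sen and Petri\'c, \cite[Lemma~9.1]{DP11}. Along one
maximal chain, our functions $y_A$ are the normalised coordinates of
\cite[Section~5]{BIP}. Using them for all $A$ at once is akin to the
sections of \cite{MPP25}. Proposition~\ref{unique} is the analogue for $C$
of the uniqueness of nested expansions in Zelevinsky,
\cite[Theorem~5.1]{Z06}. Combining duality with chains of tight sets is a
classical method of Edmonds, \cite{E70}. Our contribution is the way these
ideas are put together. None of the results just mentioned is assumed,
and we rely only on textbook facts about polytopes, recalled in
Section~\ref{realisation}.

We write $\subset$ for strict inclusion. For real numbers $w_a$ indexed by
the elements of a finite set $Y$, we abbreviate $\sum_{a\in Y}w_a$ by
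$w(Y)$.

\section{Chains and nested sets}\label{nested}

This section recalls the complex $C$ of \cite[Section~3]{BIP} and
establishes the one property of it that we need.

Fix $n\geq 1$ and $X=\{0,\ldots,n\}$, and let $\B_0$ be the set of
non-empty proper subsets of $X$. A \emph{chain} is a subset of $\B_0$
linearly ordered by inclusion, so it has at most $n$ members. Let $C_1$ be
the set of chains, and let $\B_1$ be the set of non-empty chains whose
members have consecutive cardinalities. The following is immediate.

\vspace{1ex}

(B1) For every $A\in\B_0$, we have $\{A\}\in\B_1$.

\vspace{1ex}

(B2) If $\beta,\gamma\in\B_1$ intersect and $\beta\cup\gamma$ is a chain,
then $\beta\cup\gamma\in\B_1$.

\begin{dfn}
For $N\subseteq\B_1$, an $N$-\emph{antichain} is a set of two or more
members of $N$, none of which includes another. The set $N$ is
\emph{nested} (\emph{1-nested} in \cite{BIP}) if each $N$-antichain has
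its union in $C_1-\B_1$. The simplicial complex of all nested sets is
denoted by $C$.
\end{dfn}

\begin{lem}\label{runs}
If $N$ is nested, then $\bigcup N$ is a chain. If, moreover, $\rho$ is
maximal among the members of $\B_1$ included in $\bigcup N$, then
$\rho\in N$.
\end{lem}

\begin{proof}
Two members of $N$ are comparable or form an $N$-antichain, so their
union is a chain. Hence $\bigcup N$ is a chain. By (B2) and the maximality
of $\rho$, every $\beta\in N$ that intersects $\rho$ is included in
$\rho$. So $\rho$ is the union of the maximal elements of
$\{\beta\in N\mid\beta\subseteq\rho\}$. There is only one of these, since
otherwise they would form an $N$-antichain with union in $\B_1$.
\end{proof}

Let $e_A\in\R^{n+1}$ be the characteristic vector of $A\subseteq X$, and
for $\beta\in\B_1$ let
\[
v_\beta=\sum_{A\in\beta}e_A.
\]
A \emph{nested combination} is a sum
$\sum_{\beta\in\B_1}\lambda_\beta v_\beta$ with non-negative real
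coefficients whose \emph{support} $\{\beta\mid\lambda_\beta>0\}$ is
nested.

\begin{prop}\label{unique}
If two nested combinations differ by a multiple of $e_X$, then they have
the same coefficients.
\end{prop}

\begin{proof}
For each $\beta$, subtract the smaller of the two coefficients of
$v_\beta$ from both. This leaves nested combinations $c$ and $c'$ with
disjoint supports $N$ and $N'$, and we must show that these are empty.

The vector $c$ is a combination, with positive coefficients, of the $e_A$
for $A$ in the chain $\bigcup N$. Therefore its least coordinate is $0$,
and the members of $\bigcup N$ are exactly the non-empty sets of the form
$\{i\in X\mid c_i\geq t\}$ with $t>0$. The same holds for $c'$ and $N'$.
Since $c-c'$ is a multiple of $e_X$, we obtain first $c=c'$, and then
$\bigcup N=\bigcup N'$. If this chain were non-empty, (B1) and
Lemma~\ref{runs} would give a common member of $N$ and $N'$.
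\end{proof}

\begin{cor}\label{indep}
If $N$ is nested, then $e_X$ and the vectors $v_\beta$, $\beta\in N$, are
linearly independent.
\end{cor}

\begin{proof}
In a linear relation, move the $v_\beta$ with negative coefficients to the
other side, and apply Proposition~\ref{unique}.
\end{proof}

\section{The faces of $\PA_n$}\label{realisation}

In this section we define $\PA_n$ and determine its faces. Let
$\beta\in\B_1$ consist of the sets $\{i_j,\ldots,i_{k+l}\}$ for
$1\leq j\leq k$, and let $D=3^n-n-1>0$. The inequality attached to $\beta$
in \cite{BIP} is
\begin{equation}\label{original}
x_{i_1}+2x_{i_2}+\ldots+k(x_{i_k}+\ldots+x_{i_{k+l}})\geq
\frac{3^{k+l+1}-3^{l+1}}{2}+\frac{3^k-3k}{D}.
\end{equation}
Let $\pi$ be the hyperplane $x(X)=3^{n+1}$ of $\R^{n+1}$. Then $\PA_n$ is
the set of points of $\pi$ that satisfy \eqref{original} for all
$\beta\in\B_1$.

\begin{thm}[{\cite[Theorem~5.2]{BIP}}]\label{main}
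The set $\PA_n$ is a simple polytope of dimension $n$, and it realises
$C$, i.e.\ its non-empty faces, ordered by inclusion, form a poset
isomorphic to $(C,\supseteq)$.
\end{thm}

The left-hand side of \eqref{original} is
$\langle v_\beta,x\rangle=\sum_{A\in\beta}x(A)$, and the first fraction on
the right is $3^{l+1}+\ldots+3^{l+k}=\sum_{A\in\beta}3^{|A|}$. So
\eqref{original} is equivalent to
\begin{equation}\label{new}
y(\beta)\geq 3^{|\beta|},\qquad\mbox{where}\quad
y_A=3+D\bigl(x(A)-3^{|A|}\bigr).
\end{equation}

\begin{exm}
For $n=2$ and $\beta=\{\{1,2\},\{2\}\}$, both \eqref{original} and
\eqref{new} amount to $x_1+2x_2\geq 25/2$.
\end{exm}

By (B1) and the equation of $\pi$, every $x\in\PA_n$ satisfies
\begin{equation}\label{perm}
x(A)\geq 3^{|A|}\qquad\mbox{for every non-empty } A\subseteq X.
\end{equation}
Thus all the $x_i$ and all the $y_A$ are positive on $\PA_n$, and $\PA_n$
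is bounded. The inequalities \eqref{new} and \eqref{perm} have the same
shape, and the next lemma serves for both.

\begin{lem}\label{cover}
Let $U$ be a non-empty finite set with non-negative weights $w_a$,
$a\in U$. If $U$ is a union of proper subsets $Y$, each satisfying
$w(Y)\leq 3^{|Y|}+1$, then $w(U)<3^{|U|}$.
\end{lem}

\begin{proof}
Take a minimal subfamily that covers $U$. It has $m\geq 2$ members, and
each has an element that lies in no other. So each member $Y$ satisfies
$1\leq|Y|\leq|U|-m+1$, whence
$w(Y)\leq 4\cdot 3^{|Y|-1}\leq 4\cdot 3^{|U|-m}$. As $4m<3^m$ for
$m\geq 2$, we get $w(U)\leq 4m\cdot 3^{|U|-m}<3^{|U|}$.
\end{proof}

The value of $D$ matters only in the following observation.

\begin{lem}\label{slack}
Let $x$ satisfy \eqref{perm} and let $\beta\in\B_1$. If
$x(A)\geq 3^{|A|}+1$ for some $A\in\beta$, then $y(\beta)>3^{|\beta|}$.
\end{lem}

\begin{proof}
For $k=|\beta|$ we have $y(\beta)\geq 3k+D$, and
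$D>3^n-3n\geq 3^k-3k$.
\end{proof}

It follows that $\PA_n$ is not empty. Indeed, let $x$ be the point of
$\pi$ with equal coordinates. Since $3^j/j$ increases with $j\geq 1$,
every $A\in\B_0$ of cardinality $a$ satisfies
\[
x(A)=a\,\frac{3^{n+1}}{n+1}\geq a\,\frac{3^{a+1}}{a+1}
\geq\frac32\cdot 3^a>3^a+1,
\]
so $x\in\PA_n$ by Lemma~\ref{slack}.

For $x\in\PA_n$, let $T(x)$ be the set of all $\beta\in\B_1$ whose
inequality is an equality at $x$. For $N\subseteq\B_1$, let
\[
F_N=\{x\in\PA_n\mid N\subseteq T(x)\}.
\]
We use two facts that hold for every system of linear inequalities. The
first is the usual description of faces, \cite[\S 8.3]{S86}. The second is
linear programming duality with complementary slackness,
\cite[\S\S 7.4, 7.9]{S86}.

\vspace{1ex}

(F1) The non-empty faces of $\PA_n$ are the non-empty sets $F_N$.

\vspace{1ex}

(F2) If $\langle c,\cdot\rangle$ attains its minimum over $\PA_n$ at $x$,
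then $c$ is the sum of a real multiple of $e_X$ and a non-negative
combination of the $v_\beta$, $\beta\in T(x)$.

\begin{prop}\label{tight}
For every $x\in\PA_n$, the set $T(x)$ is nested.
\end{prop}

\begin{proof}
By Lemma~\ref{slack}, every $A\in\bigcup T(x)$ satisfies
$x(A)<3^{|A|}+1$. If two such sets $A$ and $B$ were incomparable, then
Lemma~\ref{cover}, with the weights $x_i$, would give
$x(A\cup B)<3^{|A\cup B|}$, contrary to \eqref{perm}. So $\bigcup T(x)$ is
a chain.

The union $\rho$ of any $T(x)$-antichain is therefore in $C_1$. The
members $\beta$ of this antichain are proper subsets of $\rho$ with
$y(\beta)=3^{|\beta|}$. Lemma~\ref{cover}, now with the weights $y_A$,
gives $y(\rho)<3^{|\rho|}$. By \eqref{new}, $\rho\notin\B_1$.
\end{proof}

\begin{prop}\label{converse}
Every nested set $N$ equals $T(z)$ for some $z\in\PA_n$.
\end{prop}

\begin{proof}
Let $c=\sum_{\beta\in N}v_\beta$, and let $x$ minimise
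$\langle c,\cdot\rangle$ over the non-empty compact set $\PA_n$. By (F2)
and Proposition~\ref{tight}, $c$ differs by a multiple of $e_X$ from a
nested combination whose support is included in $T(x)$. By
Proposition~\ref{unique} this support is $N$, so $N\subseteq T(x)$.

By Corollary~\ref{indep} applied to $T(x)$, there is a vector $u$
orthogonal to $e_X$ such that $\langle v_\beta,u\rangle$ is $0$ for
$\beta\in N$ and $1$ for $\beta\in T(x)-N$. For small $t>0$, the point
$z=x+tu$ lies in $\PA_n$ and $T(z)=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{tight} and~\ref{converse}, $F_N$ is non-empty exactly
when $N\in C$, and then it contains a point $z$ with $T(z)=N$. Hence, for
$N,N'\in C$, we have $F_N\subseteq F_{N'}$ if and only if
$N\supseteq N'$. By (F1), the map $N\mapsto F_N$ is the required
isomorphism.

A point $z$ with $T(z)=\emptyset$ is interior to $\PA_n$ in $\pi$, so the
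dimension is $n$. By the isomorphism, the facets are the $F_{\{\beta\}}$,
$\beta\in\B_1$. A vertex $x$ thus lies in $|T(x)|$ facets, and
$|T(x)|\leq n$ by Corollary~\ref{indep}. Since a vertex of an
$n$-dimensional polytope lies in at least $n$ facets, $\PA_n$ is simple.
\end{proof}

\begin{rem}
Once the inequalities are written as in \eqref{new}, nothing about $\B_1$
is used beyond {\rm (B1)} and {\rm (B2)}. These conditions say that a set
of non-empty chains is a building set of $C_1$. So, for every building set
of $C_1$, the inequalities \eqref{new}, with the same $D$, define in $\pi$
a simple $n$-dimensional polytope that realises its complex of nested
sets.
\end{rem}

\end{document}
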